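\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\errfn}{errfn}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof of pointwise stability\\
for viscous shock profiles of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Howard and Zumbrun proved that a shock profile of a strictly parabolic system
which satisfies the Evans function condition is nonlinearly stable under small
H\"older continuous perturbations decaying like $(1+|x|)^{-3/2}$, with pointwise
bounds and a rate of convergence for the phase. We give a short proof of this
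theorem from the same Green function bounds. Lax, undercompressive,
overcompressive and mixed profiles are treated by one continuous induction, in
which the phase is read off from the solution by a fixed linear functional. The
wave interaction estimates reduce to the semigroup property of the heat kernel
and one explicit integral. The constants do not depend on the H\"older norm of
the data.
\end{abstract}

\section{Introduction}\label{s:intro}

The Green function bounds of Zumbrun--Howard \cite{ZH} and Mascia--Zumbrun
\cite{MZ} reduce the linearized stability of a viscous shock profile, of any
amplitude, to a condition on its Evans function. Howard and Zumbrun \cite{HZ}
showed that for strictly parabolic systems this condition gives nonlinear
stability of profiles of every type, with convergence of the phase and with
pointwise bounds in the spirit of Liu \cite{L}. Their proof has two laborious
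parts. One is the construction of the phase, which depends on the type of the
profile. For mixed type it takes a global fixed-point scheme, in H\"older spaces,
for the solution together with its unknown limit. The other is a list of fifteen
convolution estimates, proved by a case analysis over kernels, sources and
relative positions of characteristics. The later pointwise results for real
viscosity \cite{RZ} and for time-periodic shocks \cite{BSZ} rest on these
estimates. Yang and Zumbrun \cite{YZ} have found a lighter argument for Lax and
undercompressive profiles with $L^1$ data. It gives orbital stability in $L^p$,
but neither the pointwise bounds nor convergence of the phase.

Here we replace both parts. First, we define the phase $\delta(t)$ by testing the
solution against one compactly supported function. This definition does not
involve a Green function, so to estimate the solution on $[0,T]$ we are free to
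linearize about the profile with phase $\delta(T)$. No fixed point is needed, and
the bound on $\dot\delta$ comes directly from the equation. Second, we use a
weight whose square is at most $C(1+t)^{-1/2}$ times a sum of drifting solutions
of the heat equation. Spatial convolutions are then given by the semigroup
property, and the main time integral is the Cauchy transform of the arcsine law,
which is explicit.

Several ingredients are borrowed. The splitting of the Green function is from
\cite{ZH}, and the perturbation equation about a nearby profile is from
\cite{HZ}. Locating a shock by a localized projection goes back to Goodman, and
Zumbrun \cite{Z} observed that such a location can serve in the nonlinear
iteration. Freezing modulation parameters at the final time is a device from
soliton theory \cite{BP}. Weights adapted to the interaction of Gaussians with
different velocities are also used by de Rijk and Schneider \cite{dRS}.

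\medbreak
Let $\bar u(x)$, with $\bar u(\pm\infty)=u_\pm$, be a standing wave of
\begin{equation}\label{pde}
u_t+f(u)_x=(B(u)u_x)_x,\qquad x\in\R,\quad u\in\R^n .
\end{equation}
A traveling wave is brought to this form by a change of frame. The hypotheses are
those of \cite{HZ}.
\begin{itemize}
\item[(H0)] $f,B\in C^2$.
\item[(H1)] $\operatorname{Re}\sigma(B)>0$.
\item[(H2)] $df(u_\pm)$ has real, nonzero eigenvalues $a_1^\pm<\dots<a_n^\pm$.
\item[(H3)] $\operatorname{Re}\sigma(-ik\,df(u_\pm)-k^2B(u_\pm))\le-\theta_0k^2$
for some $\theta_0>0$ and all $k\in\R$.
\item[(H4)] The standing waves from $u_-$ to $u_+$ that are close to $\bar u$ make
up a smooth manifold $\{\bar u^\delta:\delta\in\mathcal U\subset\R^\ell\}$, with
$\bar u^0=\bar u$.
\item[($\mathcal D$)] The Evans function \cite{GZ,ZH} of the linearization about
$\bar u$ has exactly $\ell$ zeros in $\{\operatorname{Re}\lambda\ge0\}$, all at the
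origin.
\end{itemize}
The type of the profile (Lax, undercompressive, overcompressive or mixed) is
determined by $\ell$ and the number of incoming characteristics. It plays no role
below.

Let $\cO:=\{a_j^-:a_j^-<0\}\cup\{a_j^+:a_j^+>0\}$ be the set of outgoing speeds.
Put $a_-:=\min(a_1^-,0)$ and $a_+:=\max(a_n^+,0)$, and let $\chi$ be the indicator
function of the cone $a_-t<x<a_+t$. Define
\begin{align*}
\theta(x,t)&:=\sum_{a\in\cO}(1+t)^{-1/2}e^{-|x-at|^2/Lt},\\
\psi_1(x,t)&:=\chi\sum_{a\in\cO}(1+|x|+t)^{-1/2}(1+|x-at|)^{-1/2},\\
\psi_2(x,t)&:=(1-\chi)\sum_\pm(1+|x-a_\pm t|+t^{1/2})^{-3/2},
\end{align*}
with $L$ a large constant.

\begin{theorem}[Howard--Zumbrun]\label{main}
Assume {\rm(H0)--(H4)} and $(\mathcal D)$, and let $0<\alpha<1$. There are
$C,\varepsilon>0$ with the following property. If $u_0\in C^{0+\alpha}(\R)$ and
$|u_0(x)|\le E_0(1+|x|)^{-3/2}$ with $E_0\le\varepsilon$, then the solution
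$\tilde u$ of \eqref{pde} with data $\bar u+u_0$ is global, and there are
$\delta\in C^1([0,\infty);\mathcal U)$ and $\delta(+\infty)$ such that for $t>0$
\begin{equation}\label{bounds}
\begin{aligned}
|\tilde u(x,t)-\bar u^{\delta(t)}(x)|&\le CE_0(\theta+\psi_1+\psi_2)(x,t),\\
|\dot\delta(t)|&\le CE_0(1+t)^{-1},\\
|\delta(t)-\delta(+\infty)|&\le CE_0(1+t)^{-1/2}.
\end{aligned}
\end{equation}
In particular, $\bar u$ is nonlinearly phase-asymptotically orbitally stable.
\end{theorem}

\begin{remark}\label{r:cone}
In \cite{HZ} the cone is written $[a_1^-t,a_n^+t]$, with the tacit understanding
that $a_1^-<0<a_n^+$. In that case \eqref{bounds} is exactly the estimate stated
there, since $\theta$ dominates on the edges of the cone. If one side has no
outgoing speed, then $0$ must be adjoined to the speeds, as we have done, for the
literal formula can fail. Take $B=I$ and
$f=(u_1^2/2,\,c_2(u_1)u_2,\,c_3(u_1)u_3)$, where the $c_j$ are smooth and positive,
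and $(c_2,c_3)$ equals $(\frac14,\frac12)$ for $u_1\le0$ and $(2,3)$ at $u_1=1$. The
Lax profile $(-\tanh(x/2),0,0)$ satisfies the hypotheses, its linearization being
three uncoupled scalar equations, and $[a_1^-t,a_3^+t]$ is empty. For
$u_0=(0,E_0(1+|x|)^{-3/2},0)$, comparison with the Dirichlet problem on $x>0$ gives
$\tilde u_2(t/4+t^{3/4},t)\ge cE_0t^{-9/8}$ for large $t$. The literal bound at that
point would be $O(t^{-3/2})$.
\end{remark}

{\bf Plan of the paper.} Section~\ref{s:lin} recalls the linear theory.
Section~\ref{s:stab} proves Theorem~\ref{main} from three lemmas, which are proved
in Section~\ref{s:tech}. Besides the linear theory, we quote only standard local
facts about parabolic systems (Proposition~\ref{p:local}). We write $A\lesssim A'$
for $A\le CA'$ and $A\approx A'$ for a two-sided bound. Constants depend only on
$f$, $B$, the family $\bar u^\delta$ and $\alpha$.

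\section{Linearized estimates}\label{s:lin}

Let $\Phi_\delta:=\partial\bar u^\delta/\partial\delta$, an $n\times\ell$ matrix
function. With $F(u):=B(u)u_x-f(u)$, the profile equation is
$F(\bar u^\delta)\equiv-f(u_-)$. Its rest points $u_\pm$ are hyperbolic
\cite{MP,ZH}. The $C^2$ stable manifold theorem therefore gives, for some $\eta>0$
and all $\delta,\delta'$ near $0$,
\begin{equation}\label{prof}
\begin{aligned}
|\bar u^\delta_x|+|\Phi_\delta|&\lesssim e^{-\eta|x|},\\
|\bar u^\delta-\bar u^{\delta'}|+|\bar u^\delta_x-\bar u^{\delta'}_x|
+|\Phi_\delta-\Phi_{\delta'}|&\lesssim|\delta-\delta'|e^{-\eta|x|}.
\end{aligned}
\end{equation}
For any $v$ we have
\begin{equation}\label{flux}
F(\bar u^\delta+v)-F(\bar u^\delta)=\sB(\delta,v)v_x-\sA(\delta,v)v,
\end{equation}
where $\sB(\delta,v):=B(\bar u^\delta+v)$ and
\[
\sA(\delta,v)z:=\int_0^1\Big(df(\bar u^\delta+\vartheta v)z
-\big(dB(\bar u^\delta+\vartheta v)z\big)\bar u^\delta_x\Big)\,d\vartheta .
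\]
The linearized operator about $\bar u^{\delta_*}$ is
$L_*v:=(\sB(\delta_*,0)v_x-\sA(\delta_*,0)v)_x$, and it annihilates
$\Phi_*:=\Phi_{\delta_*}$. Let $G(x,t;y)$ be the Green function of
$\partial_t-L_*$.

Let $\R_\pm$ be the closed half-lines, let
$g(z,t):=(\pi Mt)^{-1/2}e^{-z^2/Mt}$, and put
\begin{equation}\label{K}
K(x,t;y):=e^{-\eta(|x-y|+t)}
+\sum e^{-\eta\dist(x,X)}\,g(x-at-\mu y,t)\,\mathbf 1_Y(y).
\end{equation}
The sum runs over the following finitely many choices of $X,Y\in\{\R_-,\R_+\}$,
$a$ and $\mu$.
\begin{itemize}
\item \emph{Convection:} $X=Y=\R_\pm$, $a=a_k^\pm$ and $\mu=1$.
\item \emph{Scattering} (reflection or transmission): $a\in\cO\cap X$ and
$\mu=a/a'$, where $a'=a_k^\pm\notin Y=\R_\pm$ is an incoming speed.
\end{itemize}

\begin{proposition}[\cite{ZH,MZ}]\label{p:green}
Assume {\rm(H0)--(H4)} and $(\mathcal D)$. For $\eta>0$ small and $M$ large, and
uniformly for $\delta_*$ near $0$, we have
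$G(x,t;y)=\Phi_*(x)e(y,t)+\tilde G(x,t;y)$, where for $y\ne0$
\begin{equation}\label{Gt}
|\tilde G|\lesssim K,\qquad |\tilde G_y|\lesssim(t^{-1/2}+e^{-\eta|y|})K .
\end{equation}
For $y<0$, and symmetrically for $y>0$,
\[
e(y,t)=\sum_{a_k^->0}\bigg(\errfn\frac{y+a_k^-t}{\sqrt{4\beta_k^-t}}
-\errfn\frac{y-a_k^-t}{\sqrt{4\beta_k^-t}}\bigg)l_k^-(y).
\]
Here $\errfn z:=\pi^{-1/2}\int_{-\infty}^ze^{-\xi^2}d\xi$, the $\beta_k^->0$ are
constants, and the $\ell\times n$ matrices $l_k^-$ satisfy $|l_k^-|\lesssim1$ and
$|\partial_yl_k^-|\lesssim e^{-\eta|y|}$.
\end{proposition}

This is the linear input of \cite{HZ} as well. The formulation for all types and
uniformly in $\delta_*$ is the one recorded there and in \cite[Prop.~3.1]{RZ}. We
have weakened it by dropping the cutoff $|y|\le|a'|t$ from the scattering terms,
whose argument $x-a(t-|y/a'|)$ equals $x-at-\mu y$.

Write $e=e_\infty+\hat e$, where $e_\infty(y):=e(y,+\infty)$, and put
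$\kappa(y,t):=\mathbf 1_{\{|y|\ge\eta t\}}+e^{-\eta t}$. Each difference of error
functions is $1+O(\kappa)$. Its $y$-derivative is $O(g(y+a_k^-t,t))$, which is a
convection term of $K$ at $x=0$. Hence
\begin{equation}\label{ebd}
\begin{gathered}
|e_\infty|\lesssim1,\qquad|e_\infty'|\lesssim e^{-\eta|y|},\\
|\hat e|\lesssim\kappa,\qquad|\hat e_y|\lesssim K(0,t;y)+e^{-\eta|y|}\kappa .
\end{gathered}
\end{equation}

\section{Stability of profiles of arbitrary type}\label{s:stab}

{\bf The phase.} The columns of $\Phi_0$ are linearly independent functions. So we
can fix $\phi\in C_c^\infty(\R;\R^{\ell\times n})$ such that
$\Lambda v:=\int\phi v\,dx$ satisfies $\Lambda\Phi_0=I$. Then
$\delta\mapsto\Lambda(\bar u^\delta-\bar u)$ is a local diffeomorphism. Taking it as
the new parameter affects only the constants in Theorem~\ref{main} and
Section~\ref{s:lin}. We may thus assume that
$\Lambda(\bar u^\delta-\bar u)=\delta$, and so $\Lambda\Phi_\delta=I$. Define
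\begin{equation}\label{phase}
\delta(t):=\Lambda(\tilde u(\cdot,t)-\bar u),\qquad
u(x,t):=\tilde u(x,t)-\bar u^{\delta(t)}(x).
\end{equation}
Then $\Lambda u(\cdot,t)=0$. With $\rho(x):=(1+|x|)^{-3/2}$, we have
$|\delta(0)|\lesssim E_0$ and $|u(\cdot,0)|\lesssim E_0\rho$.

\medbreak
{\bf The weight.} Let $h(\cdot,t):=g(\cdot,t)*\rho$ be the heat evolution of $\rho$,
and set
\[
\br z_t:=1+\sqrt t+|z|,\qquad R:=1+t+|x|,\qquad
\Delta:=\br{\dist(x,[a_-t,a_+t])}_t .
\]
Our weight is
\begin{equation}\label{w}
w(x,t):=\sum_{a\in\cO}h(x-at,t)+\Psi(x,t),\qquad
\Psi:=\frac1\Delta\Big(R^{-1/2}+\sum_{a\in\cO}\br{x-at}_t^{-1/2}\Big).
\end{equation}
We shall bound the nondecreasing function
\[
\zeta(T):=\sup_{0\le t\le t'\le T}\Big(\sup_x\frac{|u(x,t)|}{w(x,t)}
+(1+t)^{1/2}|\delta(t)-\delta(t')|\Big),
\]
which is understood to be infinite if $\delta$ leaves $\mathcal U$. The three
lemmas that we need are as follows.

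\begin{lemma}[The weight]\label{l:w}
\leavevmode
\begin{enumerate}
\item[\rm(i)] $w\lesssim\theta+\psi_1+\psi_2$, provided $L\ge4M$.
\item[\rm(ii)] $w(y,s)\lesssim(1+|x-y|+|t-s|)^3\,w(x,t)$.
\item[\rm(iii)] $w(\cdot,0)\approx\rho$, \ $w\lesssim(1+t)^{-1/2}$, \ and \
$e^{-\eta|x|}w\lesssim\rho(x)(1+t)^{-1}\lesssim w$.
\end{enumerate}
\end{lemma}

By (iii), $w\lesssim(1+t)^{-1}$ on the support of $\phi$, and
$e^{-\eta|x|}(1+t)^{-1}\lesssim w$.

\begin{lemma}[Short-time theory]\label{l:short}
The solution $\tilde u$ exists on a maximal interval $[0,T_{\max})$. There are
constants $\varepsilon_0,C_1>0$ such that, if $0\le T<T_{\max}$ and
$E_0+\zeta(T)\le\varepsilon_0$, then for $0<t\le T$
\begin{equation}\label{der}
|u_x|\lesssim\zeta(T)(1+t^{-1/2})\,w,\qquad
|\dot\delta|\lesssim\zeta(T)(1+t^{-1/2})(1+t)^{-1},
\end{equation}
and $\zeta(T')\le C_1\zeta(T)$ for some $T'>T$. If
$E_0+\zeta(T)\le\varepsilon_0$ for all $T<T_{\max}$, then $T_{\max}=\infty$.
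\end{lemma}

\begin{lemma}[Convolution estimates]\label{l:conv}
Let
\[
W(y,s):=(1+s^{-1/2})\,w(y,s)^2,\qquad P(y,s):=\rho(y)\,s^{-1/2}(1+s)^{-1}.
\]
Then
\begin{align}
\int K(x,t;y)\rho(y)\,dy&\lesssim w(x,t),\label{c1}\\
\int_0^t\!\!\int(t-s)^{-1/2}K(x,t-s;y)W(y,s)\,dy\,ds&\lesssim w(x,t),\label{c2}\\
\int_0^t\!\!\int\big(1+(t-s)^{-1/2}\big)K(x,t-s;y)P(y,s)\,dy\,ds
&\lesssim w(x,t).\label{c3}
\end{align}
\end{lemma}

\begin{proof}[\bf Proof of Theorem \ref{main}]
The main step is the following.

\medskip
{\it Claim. There is a constant $C_2$ such that, whenever $T<T_{\max}$ and
$E_0+\zeta(T)\le\varepsilon_0$,}
\begin{equation}\label{claim}
\zeta(T)\le C_2\big(E_0+\zeta(T)^2\big).
\end{equation}

Grant this for the moment, and enlarge $C_2$ so that $\zeta(0)\le C_2E_0$. The set
of $T<T_{\max}$ with $\zeta(T)\le2C_2E_0$ is an interval containing $0$. It is
closed in $[0,T_{\max})$, because $u$, $w$ and $\delta$ are continuous. It is also
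open when $E_0$ is small. Indeed, if $T$ belongs to it, Lemma~\ref{l:short} gives
$T'>T$ with $\zeta(T')\le2C_1C_2E_0$, and then \eqref{claim} gives
$\zeta(T')\le2C_2E_0$. Hence $T_{\max}=\infty$ and $\zeta\le2C_2E_0$ throughout.

By the definition of $\zeta$, the limit $\delta(+\infty)$ exists. By
Lemma~\ref{l:w}(i) and \eqref{der}, all of \eqref{bounds} holds, except that the
bound on $\dot\delta$ is singular at $t=0$. To remove the singularity, use
$\delta(t+1)$ as the phase in the theorem. This is harmless, since \eqref{der}
gives $|\delta(t+1)-\delta(t)|\lesssim E_0(1+t)^{-1}$, and so
$|\bar u^{\delta(t+1)}-\bar u^{\delta(t)}|\lesssim E_0w$.

\medskip
{\it Proof of the Claim.} Write $\zeta=\zeta(T)$, and linearize about
$\delta_*:=\delta(T)$. By \eqref{flux},
\[
u_t-L_*u=N_x+S-\Phi_*\dot\delta,
\]
where $S:=(\Phi_*-\Phi_{\delta(t)})\dot\delta$ and
\[
N:=\big(\sB(\delta(t),u)-\sB(\delta_*,0)\big)u_x
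-\big(\sA(\delta(t),u)-\sA(\delta_*,0)\big)u .
\]
By (H0) and \eqref{prof},
\[
|N|\lesssim\big(|u|+|\delta-\delta_*|e^{-\eta|x|}\big)(|u|+|u_x|),\qquad
|S|\lesssim|\delta-\delta_*|\,|\dot\delta|\,e^{-\eta|x|}.
\]
On $(0,T]$ we have $|u|\le\zeta w$ and $|\delta-\delta_*|\le\zeta(1+t)^{-1/2}$. Thus
\eqref{der} and Lemma~\ref{l:w}(iii) give
\begin{equation}\label{src}
|N|\lesssim\zeta^2(W+P),\qquad e^{-\eta|x|}|N|+|S|\lesssim\zeta^2P .
\end{equation}

For a kernel $k(y,t)$, put
\[
\cI[k](t):=\int k(y,t)u(y,0)\,dy
+\int_0^t\!\!\int\big(k(y,t-s)S(y,s)-k_y(y,t-s)N(y,s)\big)\,dy\,ds,
\]
with $k_y$ the pointwise derivative on $y\ne0$. Since $L_*\Phi_*=0$, Duhamel's
formula reads $u+\Phi_*(\delta(t)-\delta(0))=\cI[G]$. Now split
$\cI[G]=\Phi_*\cI[e]+U$, where $U(x,t):=\cI[\tilde G(x,\cdot\,;\cdot)](t)$, and apply
$\Lambda$. Because $\Lambda u=0$ and $\Lambda\Phi_*=I$, we obtain
\begin{equation}\label{red}
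\delta(t)-\delta(0)=\cI[e](t)+\Lambda U(\cdot,t),\qquad u=U-\Phi_*\Lambda U .
\end{equation}

Let $E:=E_0+\zeta^2$. By \eqref{Gt}, \eqref{src} and Lemma~\ref{l:conv}, we have
$|U|\lesssim Ew$. Therefore $|\Lambda U|\lesssim E(1+t)^{-1}$, and \eqref{red} gives
$|u|\lesssim Ew$.

It remains to estimate the increments of $\cI[e]=\cI[e_\infty]+\cI[\hat e]$. The
kernel $e_\infty$ does not depend on time. So for $t\le t'\le T$, \eqref{ebd} and
\eqref{src} give
\[
|\cI[e_\infty](t')-\cI[e_\infty](t)|
\lesssim\zeta^2\int_t^\infty\!\!\int P\,dy\,ds\lesssim\zeta^2(1+t)^{-1/2}.
\]
For $\hat e$ we use in addition that
$\int\kappa(y,t)\rho(y)\,dy\lesssim(1+t)^{-1/2}$:
\begin{align*}
|\cI[\hat e](t)|\lesssim{}&E_0(1+t)^{-1/2}
+\zeta^2\int_0^t\frac{ds}{(1+t-s)^{1/2}s^{1/2}(1+s)}\\
&+\zeta^2\int_0^t\!\!\int K(0,t-s;y)(W+P)(y,s)\,dy\,ds .
\end{align*}
The first integral is $\lesssim(1+t)^{-1/2}$, as one sees by splitting it at $t/2$.
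In the second, insert $1\le t^{1/2}(t-s)^{-1/2}$ and apply \eqref{c2} and
\eqref{c3} at $x=0$. This bounds it by a multiple of
$t^{1/2}w(0,t)\lesssim(1+t)^{-1/2}$. Now \eqref{red} yields
$|\delta(t)-\delta(t')|\lesssim E(1+t)^{-1/2}$, which completes the proof of
\eqref{claim}.
\end{proof}

\section{Technical lemmas}\label{s:tech}

\subsection{The weight}

The inequality $\rho(z+y)\le(1+|y|)^{3/2}\rho(z)$ passes to $h(\cdot,t)$. Using it
in $h(\cdot,t)=g(\cdot,t-s)*h(\cdot,s)$ compares different times in both
directions. Thus, for all $s,t\ge0$,
\begin{equation}\label{hslow}
h(z+y,t)\le(1+|y|)^{3/2}h(z,t),\qquad h(z,s)\lesssim(1+|t-s|)^{3/4}h(z,t).
\end{equation}
Next,
\begin{equation}\label{hbd}
\br z_t^{-3/2}\lesssim h(z,t)\lesssim(1+t)^{-1/2}e^{-z^2/4Mt}+\br z_t^{-3/2}
\lesssim\frac{(1+t+|z|)^{1/2}}{\br z_t^2}.
\end{equation}
The first inequality holds because $g(\cdot,t)$ has a fixed mass on
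$[-\sqrt t,\sqrt t]$. The second follows from \eqref{hslow} if $t\le1$, and from
$h\lesssim t^{-1/2}$ if $t\ge1$ and $|z|\le\sqrt t$. In the remaining case, split
$\int g(y,t)\rho(z-y)\,dy$ at $|y|=|z|/2$. The third inequality follows from
$\br z_t^2\lesssim(1+t)(1+z^2/t)$.

The interval $[a_-t,a_+t]$ has length $O(t)$ and contains $0$ and $at$ for every
$a\in\cO$. Hence
\begin{equation}\label{geo}
\Delta\le\br{x-at}_t\lesssim R\quad(a\in\cO),\qquad
\Delta\lesssim R\lesssim(1+t)^{1/2}\Delta\lesssim\Delta^2 .
\end{equation}
Finally, for a fixed speed $c\ne0$ and all $x$ with $cx\le0$, \eqref{hbd} and
\eqref{geo} give
\begin{equation}\label{away}
\br{x-ct}_t\approx R,\qquad h(x-ct,t)\lesssim R^{-3/2}\lesssim\Psi .
\end{equation}

\begin{proof}[\bf Proof of Lemma \ref{l:w}]
(i) By \eqref{hbd} and \eqref{geo}, $w\lesssim\theta+\Psi$. If $\chi=1$, then $\cO$
is not empty, and \eqref{geo} gives
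$\Psi\lesssim R^{-1/2}\sum_{a\in\cO}\br{x-at}_t^{-1/2}\le\psi_1$. If $\chi=0$, it
gives $\Psi\lesssim\Delta^{-3/2}\le\psi_2$.

(ii) For the terms $h$, use \eqref{hslow}. Each of $\Delta$, $R$ and $\br{x-at}_t$
is at least $1$ and changes by $O(1+|x-y|+|t-s|)$ between $(x,t)$ and $(y,s)$. This
takes care of $\Psi$.

(iii) The first two assertions follow from \eqref{w} and \eqref{hbd}. By
\eqref{away}, $w(0,t)\lesssim(1+t)^{-1}$, so (ii) gives
$e^{-\eta|x|}w\lesssim\rho(x)(1+t)^{-1}$. Lastly, $w\ge\Delta^{-1}R^{-1/2}$, where
$\Delta\le(1+|x|)(1+\sqrt t)$ and $R\le(1+|x|)(1+t)$.
\end{proof}

\subsection{Short-time theory}

By a solution on $[0,T]$ we mean a distributional solution
$v\in C^{\alpha,\alpha/2}(\R\times[0,T])$ such that $t^{1/2}v_x$ is bounded and
continuous for $t>0$. H\"older norms include the supremum norm. We use two standard
consequences of the parametrix construction; see \cite[Ch.~9]{F},
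\cite[\S11]{ZH} and \cite{H}.

\begin{proposition}\label{p:local}
{\rm(a)} Under {\rm(H0)--(H1)}, equation \eqref{pde} with data in
$C^{0+\alpha}(\R)$ has a unique local solution. It can be continued as long as its
$C^{0+\alpha}(\R)$ norm stays bounded.

{\rm(b)} Let $\sA,\sB\in C^{\alpha,\alpha/2}(\R\times[0,1])$ be matrix functions
with $\operatorname{Re}\sigma(\sB)\ge\beta>0$. Every solution of
$v_t=(\sB v_x-\sA v)_x$ on $[0,1]$ satisfies
\[
|v(x,t)|+t^{1/2}|v_x(x,t)|\le C\int t^{-1/2}e^{-(x-y)^2/Ct}|v(y,0)|\,dy,
\]
where $C$ depends only on $n$, $\alpha$, $\beta$ and a bound for the norms of
$\sA$ and $\sB$.
\end{proposition}

\begin{proof}[\bf Proof of Lemma \ref{l:short}]
Local existence is part (a). The assumption $E_0+\zeta(T)\le\varepsilon_0$ gives
$|\delta|+|\tilde u-\bar u|\lesssim\varepsilon_0$ on $[0,T]$. Fix a large constant
$C_0$. Call a time interval $[t_0,t_0+r^2]$, $0<r\le1$, \emph{regular} if the
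rescaled function $\tilde u(rx,t_0+r^2t)$ has norm at most $C_0$ in
$C^{\alpha,\alpha/2}(\R\times[0,1])$.

{\it Step 1: estimates on a regular interval.} For a fixed $\delta$, the difference
$v=\tilde u-\bar u^\delta$ solves $v_t=(\sB v_x-\sA v)_x$, by \eqref{flux}. After
rescaling, the coefficients are $\sB$ and $r\sA$, and their H\"older norms are
bounded in terms of $C_0$. So (b) gives, for $0<\tau\le r^2$ and $t=t_0+\tau$,
\begin{equation}\label{smooth}
|v(x,t)|+\tau^{1/2}|v_x(x,t)|
\lesssim\int\tau^{-1/2}e^{-(x-y)^2/C\tau}|v(y,t_0)|\,dy .
\end{equation}
Suppose $t_0\le T$ and take $\delta=\delta(t_0)$, so that $v=u$ at time $t_0$. By
Lemma~\ref{l:w}(ii), the right side is $\lesssim\zeta(T)w(x,t)$. Now
$\delta(t)-\delta(t_0)=\Lambda v(\cdot,t)$ and
$u=v+\bar u^{\delta(t_0)}-\bar u^{\delta(t)}$. With \eqref{prof}, this gives
\begin{equation}\label{step}
|\delta(t)-\delta(t_0)|\lesssim\zeta(T)(1+t)^{-1},\qquad
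|u|+\tau^{1/2}|u_x|\lesssim\zeta(T)\,w .
\end{equation}
Since $\tilde u$ is H\"older continuous, $[T,T+r^2]$ is regular for all small $r$.
Thus \eqref{step} gives $\zeta(T+r^2)\le C_1\zeta(T)$ for such $r$.

{\it Step 2: regular intervals of definite length.} Let
\[
m:=\sup_{0<t\le T}\min(1,\sqrt t)\,\|\tilde u_x(\cdot,t)\|_\infty<\infty .
\]
Given $0<t\le T$, put $r:=\min(1,\sqrt t)/(2+2m)$. On $[t-r^2,t]$ we have
$|\tilde u_x|\le1/r$ and $|F(\tilde u)|\lesssim1/r$. The rescaled function is thus
Lipschitz in $x$ and solves a conservation law with bounded flux. Averaging it over
$x$-intervals of length $|t_1-t_2|^{1/2}$ shows that it is $\frac12$-H\"older in
time. These bounds do not involve $m$, so $[t-r^2,t]$ is regular if $C_0$ was
chosen large.

Now \eqref{smooth} with $v=\tilde u-\bar u$ gives
$\|v_x(\cdot,t)\|_\infty\lesssim\varepsilon_0/r$. Hence
$m\lesssim1+\varepsilon_0(1+m)$, and so $m\lesssim1$ if $\varepsilon_0$ is small.
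Therefore $r\approx\min(1,\sqrt t)$, and \eqref{step} with $\tau=r^2$ is the bound
on $u_x$ in \eqref{der}. The bound on $\dot\delta$ follows from
\[
\dot\delta=-\int\phi'\big(F(\tilde u)-F(\bar u^{\delta(t)})\big)\,dx
=-\int\phi'\big(\sB(\delta,u)u_x-\sA(\delta,u)u\big)\,dx,
\]
which also shows that $\dot\delta$ is continuous for $t>0$. The last assertion of
the lemma follows from $m\lesssim1$ and part (a).
\end{proof}

\subsection{Integral estimates}

Interactions between waves with different speeds are all covered by one formula.

\begin{lemma}\label{l:arc}
Let $Z(s)$, $0\le s\le t$, be an affine complex function with constant imaginary
part $\sigma>0$. Then for some $s_0\in[0,t]$
\[
\int_0^t\frac{ds}{\sqrt{s(t-s)}\,|Z(s)|^2}
=\frac{\pi}{|Z(0)|^{1/2}\,|Z(t)|^{1/2}\,|Z(s_0)|}.
\]
\end{lemma}

\begin{proof}
Put $p=Z(0)$ and $q=Z(t)$. The substitution $s=t\sin^2\varphi$ gives
\[
\int_0^t\frac{ds}{\sqrt{s(t-s)}\,Z(s)}
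=\int_0^{\pi/2}\frac{2\,d\varphi}{p\cos^2\varphi+q\sin^2\varphi}
=\frac\pi{\sqrt p\,\sqrt q}.
\]
The last equality is elementary for $p,q>0$, and it extends analytically to $p,q$
in the upper half-plane, with principal square roots. Taking imaginary parts, we
find that $\sigma$ times the integral in the lemma equals
$\pi|pq|^{-1/2}\sin\vartheta$, where $\vartheta=\frac12(\arg p+\arg q)$. Choose
$s_0$ with $\arg Z(s_0)=\vartheta$. Then $\sin\vartheta=\sigma/|Z(s_0)|$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{l:conv}]
Write $\tau=t-s$. By Lemma~\ref{l:w}(iii), $\rho\approx w(\cdot,0)$ and
$W+P\lesssim s^{-1/2}w$. For the term $e^{-\eta(|x-y|+t)}$ of $K$, all three
estimates therefore follow from Lemma~\ref{l:w}(ii) and
$\int_0^t(1+\tau^{-1/2})e^{-\eta\tau/2}s^{-1/2}\,ds\lesssim1$.

Fix now one term $(X,Y,a,\mu)$ of the sum in \eqref{K}. In each estimate we shall
bound the $y$-integral by means of the semigroup identity
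\begin{equation}\label{semi}
\int g(z-\mu y,\tau)\,h(\mu y-z',s')\,dy=|\mu|^{-1}h(z-z',\tau+s').
\end{equation}
The result has the form $e^{-\eta\dist(x,X)}J(x,t)$, where $J$ is a superposition
of translates of the functions $h(\cdot,t')$. It suffices to show that
$J\lesssim w$ \emph{for $x\in X$}. Indeed, for $x\notin X$, \eqref{hslow} and
Lemma~\ref{l:w}(iii) then give
\[
e^{-\eta|x|}J(x,t)\le e^{-\eta|x|}(1+|x|)^{3/2}J(0,t)
\lesssim\rho(x)(1+t)^{-1}\lesssim w(x,t).
\]

So let $x\in X$. Call a speed $c$ \emph{admissible} if $c\in\cO$ or $c\notin X$.
The speed $a$ is always admissible. For each fixed admissible $c$, \eqref{w} and
\eqref{away} give
\begin{equation}\label{adm1}
h(x-ct,t)+\Delta^{-1}\br{x-ct}_t^{-1/2}\lesssim w(x,t).
\end{equation}
Moreover,
\begin{equation}\label{adm2}
\br{x-ct}_t\ge\Delta\quad
\text{for $c$ in the convex hull of $0$ and the admissible speeds.}
\end{equation}
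For example, if $X=\R_-$, then every such $c$ is at least $a_-$, while the distance
from $x$ to the cone is $\max(a_-t-x,0)$.

\medskip
{\it Proof of \eqref{c1}.} Since $\rho(y)\approx h(\mu y,0)$, \eqref{semi} gives
$J=h(x-at,t)$. Now apply \eqref{adm1}.

\medskip
{\it Proof of \eqref{c2}.} We first bound the square of the weight at a point
$(y,s)$ with $y\in Y$. We have $h^2\lesssim(1+s)^{-1/2}h$. Also,
$\Delta^{-2}\lesssim(1+s)^{-1/2}R^{-1/2}$ by \eqref{geo}, and so
\[
\Psi^2\lesssim(1+s)^{-1/2}\Big(R^{-3/2}+\sum_{b\in\cO}\br{y-bs}_s^{-3/2}\Big).
\]
Using the lower bound in \eqref{hbd}, and \eqref{away} for the speeds
$b\notin Y$, we get
\begin{equation}\label{square}
W(y,s)\lesssim s^{-1/2}\Big(R(y,s)^{-3/2}+\sum_{b\in\cO\cap Y}h(y-bs,s)\Big).
\end{equation}
Each term in the parentheses is $\lesssim h(\mu y-cs,\nu s)$ for suitable $c$ and
$\nu$:
\begin{itemize}
\item For $R^{-3/2}$, take $(c,\nu)=(a,1)$. Here we use
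$\br{\mu y-as}_s\lesssim R$ and \eqref{hbd}.
\item For $h(y-bs,s)$, take $(c,\nu)=(\mu b,\mu^2)$. Here we use
$h(z,s)\approx h(\mu z,\mu^2s)$, which follows by scaling from
$\rho(z)\approx\rho(\mu z)$.
\end{itemize}
In the second case, a convection term has $c=b\in\cO$ and $\nu=1$. For a scattering
term, $b\in Y$ and $a'\notin Y$ have opposite signs, so $c=ab/a'$ has the sign
opposite to that of $a\in X$. Thus $c$ is always admissible, and $\nu=1$ whenever
$c=a$. By \eqref{semi}, it remains to bound
\[
J=\int_0^t\frac{h(x-a\tau-cs,\ \tau+\nu s)}{\sqrt{s\tau}}\,ds .
\]

If $c=a$, then $J=\pi h(x-at,t)\lesssim w$. If $c\ne a$, put
$Z(s):=x-a\tau-cs+i(1+\sqrt t)$. Since $\tau+\nu s\approx t$, the last bound in
\eqref{hbd} shows that the numerator is $\lesssim R^{1/2}|Z(s)|^{-2}$, where
$R=R(x,t)$. By \eqref{adm2}, $|Z|\gtrsim\Delta$ on $[0,t]$. Lemma~\ref{l:arc} gives
\[
J\lesssim\frac{R^{1/2}}{\Delta\,\br{x-at}_t^{1/2}\br{x-ct}_t^{1/2}} .
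\]
Because $c\ne a$, one of the two brackets is $\gtrsim R$. Hence $J\lesssim w$ by
\eqref{adm1}.

\medskip
{\it Proof of \eqref{c3}.} As in the proof of \eqref{c1}, the $y$-integral produces
$h(x-a\tau,\tau)$. By \eqref{hslow}, and since $t^{1/2}g(z,t)$ is nondecreasing in
$t$,
\[
h(z,\tau)\approx h(z,1+\tau)\le\Big(\frac{1+t}{1+\tau}\Big)^{1/2}h(z,1+t)
\approx\Big(\frac{1+t}{1+\tau}\Big)^{1/2}h(z,t).
\]
So we may take
\[
J=\int_0^t\frac{(1+t)^{1/2}}{1+s}\,\frac{h(x-a\tau,t)}{\sqrt{s\tau}}\,ds .
\]
Where $2s\ge t-1$ we have $1+s\approx1+t$. By \eqref{hbd}, \eqref{adm2} and
\eqref{geo}, this part of $J$ is
\[
\lesssim(1+t)^{-1/2}R^{1/2}\Delta^{-2}\lesssim\Delta^{-1}R^{-1/2}\le w .
\]
Where $2s<t-1$ we have $\tau\approx1+t$, so this part of $J$ is
\[
\lesssim\int_0^\infty\frac{h(x-at+as,t)}{s^{1/2}(1+s)}\,ds
\lesssim h(x-at,t)\lesssim w .
\]
The middle inequality is obtained by convolving
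\[
\int_0^\infty\frac{\rho(z+as)}{s^{1/2}(1+s)}\,ds\lesssim\rho(z)
\]
with $g(\cdot,t)$. To verify the latter bound, note that
$\rho(z+as)\lesssim\rho(z)$ where $2|a|s\le1+|z|$. Elsewhere
$s^{-1/2}(1+s)^{-1}\lesssim\rho(z)$, and $\rho$ is integrable.
\end{proof}

\end{document}
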